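# Noiseless Goldstino current as a signature of supersymmetry in a one-dimensional Bose-Fermi mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Fano factor $F=2$ of the supersymmetry-like current, obtained at leading order in tunneling, has been proposed as evidence for the Goldstino. We solve the noise problem to all orders in tunneling, and at any repulsion, for a one-dimensional supersymmetric mixture with dilute fermions. Starting from the microscopic Hamiltonian, we prove that long-wavelength Goldstinos evolve as free fermions and that a barrier common to both species drops out of their motion. The fermion current through such a barrier is quantized and noiseless. For a supercharge tunneling junction we find the Fano factor in closed form. At low bias it tends to $0$ if the junction is supersymmetric and to $2$ otherwise. The noise thus tests the symmetry itself, which the leading-order value cannot do.

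## I. Introduction

Ultracold gases allow the dimension, the interactions and the external potentials of a many-body system to be chosen almost independently [1]. A mixture of bosons and fermions with matched masses and couplings is invariant under the conversion of one species into the other. This supersymmetry implies a fermionic Nambu-Goldstone mode, the Goldstino [2]. Its spectrum has been studied mainly with sum rules and the random phase approximation (RPA) [3]. Recent work covers spinful mixtures and Goldstino-mediated forces [4].

Tunneling transport has been suggested as a way to detect the mode [5]. Zhang [6] calculated the shot noise of the difference between the fermion and boson currents, using the RPA and the leading order in tunneling. When the bias dominates the temperature, the resulting Fano factor lies between $1$ (quasiparticles) and $2$ (supercharges). However, the value $2$ follows for any spectral function of the supercharge. It shows that a boson and a fermion have changed places, whether or not the system is supersymmetric.

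A property that does depend on the symmetry is anomalous tunneling, the perfect transmission of a soft mode through a barrier. It was found in mean-field theory for phonons [7] and spin waves [8]. Fujii, Kagamihara and Hongo [9] recently formulated it as a general low-energy theorem, with perfect reflection for barriers that break the symmetry. These results concern a single bosonic excitation in a mean-field or effective description. Noise requires the joint dynamics of many excitations. Counting statistics with defects has been studied for strongly interacting multicomponent gases [10], but at finite coupling a barrier invalidates the Bethe ansatz of the mixture [11].

Here we derive the dynamics of any fixed number of Goldstinos at any repulsion, with no RPA and no expansion in the transparency. The main tool is an exact identity for the ground state that survives the barrier. We find that the leading-order range $1\le F\le 2$ fails at low bias precisely when the junction is supersymmetric.

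Section II defines the model. Section III gives the Goldstino dynamics, the current and the noise, and Sec. IV evaluates the Fano factor. Section V summarizes the results and their limits. The Appendices contain the supporting proofs. Units are such that $\hbar=2m=1$.

## II. Formalism

We consider $N$ atoms on a ring of length $L$, at fixed density $n=N/L$, with

$$
\hat H_0=\int dx\Big\{\sum_{\alpha=b,f}\hat\psi_\alpha^\dagger[-\partial_x^2+V(x)]\hat\psi_\alpha+c\,\hat\psi_b^\dagger\hat\psi_b^\dagger\hat\psi_b\hat\psi_b+2c\,\hat n_b\hat n_f\Big\}. \tag{1}
$$

The couplings are $U_{bb}=U_{bf}=2c>0$. The barrier $V\ge0$ is bounded, has compact support and does not depend on $L$. A rectangular barrier of any height and width is an example. The supercharge $\hat Q=\int dx\,\hat q(x)$, with $\hat q=\hat\psi_b^\dagger\hat\psi_f$, commutes with $\hat H_0$.

With $M$ fermions, the wave function is antisymmetric in $x_1,\dots,x_M$ and symmetric in the other coordinates, and

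$$
H_0=\sum_j[-\partial_j^2+V(x_j)]+2c\sum_{i<j}\delta(x_i-x_j). \tag{2}
$$

Let $\Omega$ be the normalized ground state of Eq. (2) with no symmetry imposed, and $E_0$ its energy. It is positive and symmetric, so it is also the ground state of $N$ bosons. We write $\langle W\rangle=\int\Omega^2W$ and use the standard identity

$$
\big(W\Omega,(H_0-E_0)W\Omega\big)=\langle|\nabla W|^2\rangle\equiv\mathcal E(W). \tag{3}
$$

We study two junctions.

**Barrier junction.** The reservoirs L and R are the two halves of the ring on either side of $V$. Equation (1) contains the one-body, pair and supercharge tunneling processes to all orders.

**Supercharge junction.** The reservoirs are two rings with $N$ atoms each. Now $\Omega$ is the symmetrized product of their ground states, and $E_0$ is the total energy. The coupling is

$$
\hat H_Q=\iint dx\,dx'\,\mathcal G(x,x')\Big[\hat n_{f,\rm L}(x)\hat n_{\rm R}(x')+\hat n_{\rm L}(x)\hat n_{f,\rm R}(x')-\big(\hat q_{\rm L}^\dagger(x)\hat q_{\rm R}(x')+{\rm H.c.}\big)\Big], \tag{4}
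$$

where $\hat n=\hat n_b+\hat n_f$. The last term is the supercharge tunneling of Refs. [5,6], and the density terms make it supersymmetric. Indeed, in first quantization

$$
H_Q=\sum_{i\in\rm L,\,j\in R}\mathcal G(x_i,x_j)(1-\Pi_{ij}), \tag{5}
$$

where $\Pi_{ij}$ exchanges two coordinates. This expression does not refer to the species.

In either junction we can break the symmetry by a potential $\delta V$ acting on the fermions only. We denote the full Hamiltonian by $\hat H$. A Goldstino with wavelength of order $L$ has energy of order $L^{-2}$, so we set

$$
\delta V(x)=\frac{w(x/L)}{L^2},\qquad \mathcal G(x,x')=\frac{\kappa(x/L,x'/L)}{NL^2}, \tag{6}
$$

with smooth real functions $w$ and $\kappa$ of arbitrary size. Neither $V$ nor $c$ is scaled.

We use the following known properties of the Lieb-Liniger gas [12]. Its ground-state energy density has a thermodynamic limit $\varepsilon(n,c)=n^3e(c/n)$. This function is smooth, strictly convex in $n$, and asymptotic to $cn^2$ for $n\gg c$. The pressure is

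$$
P=n\,\partial_n\varepsilon-\varepsilon=2\varepsilon-c\,\partial_c\varepsilon. \tag{7}
$$

## III. Goldstino current and noise

For smooth orthonormal orbitals $\varphi_a(y)$, with $y=x/L$, define the state of $M$ Goldstinos

$$
|\varphi_1,\dots,\varphi_M\rangle=\prod_{a=1}^M\Big[\frac1{\sqrt N}\int dx\,\varphi_a(x/L)\,\hat q^\dagger(x)\Big]|\Omega\rangle. \tag{8}
$$

Its wave function is proportional to $\det[\varphi_a(x_b/L)]\,\Omega$. Let $h$ be the one-particle operator defined by

$$
(\varphi,h\varphi)=\int dy\,\big(D|\varphi'|^2+w|\varphi|^2\big)+\iint dy\,dy'\,\kappa(y,y')\,|\varphi_{\rm L}(y)-\varphi_{\rm R}(y')|^2, \tag{9}
$$

$$
D\equiv\frac1{2m^*}=\frac{P}{cn^2}. \tag{10}
$$

The $\kappa$ term is absent for the barrier junction.

**Theorem.** *For either junction, any $c,n>0$, any $M$ and any $t$, the norm of the state (8) tends to one and*

$$
\lim_{L\to\infty}\Big\|e^{-iL^2t(\hat H-E_0)}|\varphi_1,\dots,\varphi_M\rangle-|e^{-ith}\varphi_1,\dots,e^{-ith}\varphi_M\rangle\Big\|=0. \tag{11}
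$$

The Goldstinos therefore do not interact, and $V$ does not appear in their Hamiltonian. The value of $m^*$ is not new: Eq. (10) equals the Bethe-ansatz magnon mass of the homogeneous two-component Bose gas [13]. The agreement is an independent check of the derivation.

**Proof.** Let $s(x)$ be the periodic function equal to $1/2-x/L$ on $(0,L)$. Define

$$
g_i=\partial_i\ln\Omega,\qquad \zeta_i=\sum_{j\ne i}s(x_i-x_j)-\frac{g_i}{c},\qquad A_{ij}=\partial_j\zeta_i+n\delta_{ij}-\frac1L. \tag{12}
$$

The combination $\zeta_i$ is suggested by the Dunkl operator of the delta gas [14]. We use it as a corrector for a tagged particle [15], following Tartar's test-function method [16]. Appendix A shows that every $W$ with a square-integrable gradient obeys

$$
\sum_j\langle A_{ij}\,\partial_jW\rangle=\frac1c\langle V'(x_i)W\rangle. \tag{13}
$$

For discontinuous $V$, the average $\langle V'(x_i)W\rangle$ means $-\langle V(x_i)(\partial_iW+2g_iW)\rangle$.

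Call an $L$-dependent function $W$ *slow* if it is uniformly bounded, is symmetric in $x_{M+1},\dots,x_N$, and satisfies $N\mathcal E(W)\to0$. Appendices B–E prove that, for $a\le M$ and slow $W$,

$$
\sum_j\langle A_{aj}^2\rangle\le C, \tag{14}
$$

$$
\langle\zeta_a^2\rangle=o(L^2), \tag{15}
$$

$$
N\langle V'(x_a)W\rangle\to0, \tag{16}
$$

$$
\langle A_{aa}W\rangle-nD\langle W\rangle\to0. \tag{17}
$$

Constants $C$ never depend on $L$. By permutation symmetry, Eq. (14) also gives $\langle A_{ab}^2\rangle\le C/(N-1)$ for $a\ne b$.

Consider first a single ring with $w=0$. Put $\mathcal K=L^2\Omega^{-1}(H_0-E_0)\Omega$ and $\phi=\exp(i\sum_{a\le M}k_ax_a/L)$, with $k_a\in2\pi\mathbb Z$. For $z>0$, let $r$ solve

$$
(z+\mathcal K)r=z\phi. \tag{18}
$$

The operator $z(z+\mathcal K)^{-1}$ preserves positivity and constants, so $|r|\le1$. Multiplying Eq. (18) by $r^*$ and averaging gives $L^2\mathcal E(r)\le z$. Hence $W=\phi^*r$ is slow.

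We test Eq. (18) against

$$
\tilde\phi=\phi\Big(1+\frac iN\sum_ak_a\zeta_a\Big). \tag{19}
$$

By Eq. (15), $\langle|\tilde\phi-\phi|^2\rangle\to0$. Its gradient is

$$
\partial_j\tilde\phi=\frac{i\phi}{N}\sum_ak_aA_{aj}+\eta_j,\qquad \eta_j=\frac iN\sum_ak_a\Big(\frac\phi L+\zeta_a\partial_j\phi\Big), \tag{20}
$$

and $\sum_j\langle|\eta_j|^2\rangle=o(L^{-2})$. We have $\phi^*\partial_jr=\partial_jW+ik_jW/L$, with $k_j=0$ for $j>M$. Equation (13) then gives

$$
\begin{aligned}
L^2\langle\nabla\tilde\phi^*\cdot\nabla r\rangle&=-\frac{iL}{nc}\sum_ak_a\langle V'(x_a)W\rangle+\frac1n\sum_{a,b}k_ak_b\langle A_{ab}W\rangle+o(1)\\
&=D|k|^2\langle W\rangle+o(1).
\end{aligned} \tag{21}
$$

In the second line, Eq. (16) removes the barrier. The bound on $A_{ab}$ removes the terms coupling two Goldstinos, and Eq. (17) evaluates the rest.

Equation (18) now yields, for every $z>0$,

$$
\langle W\rangle=\langle\phi^*z(z+\mathcal K)^{-1}\phi\rangle\to\frac{z}{z+D|k|^2}. \tag{22}
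$$

The spectral measure of $\mathcal K$ in the unit vector $\phi$ thus converges weakly to a point mass at $D|k|^2$. Consequently $\langle|e^{-it\mathcal K}\phi-e^{-itD|k|^2}\phi|^2\rangle\to0$. Appendix F superposes these plane waves and includes $w$ and $\kappa$ to all orders, which gives Eq. (11). ∎

The theorem determines the full distribution of the fermion number on the right. Under $\Omega^2$, the variables $x_1/L,\dots,x_M/L$ become independent and uniform (Appendix E). Therefore

$$
\sum_{l=0}^M\xi^l\,{\rm Prob}(N_{f,\rm R}=l)\to\det[1+(\xi-1)\mathsf R],\qquad \mathsf R_{ab}=\int_{\rm R}dy\,\varphi_a^*(y,t)\varphi_b(y,t), \tag{23}
$$

where $\varphi_a(\cdot,t)=e^{-ith}\varphi_a$. The mean is ${\rm tr}\,\mathsf R$ and the variance is ${\rm tr}(\mathsf R-\mathsf R^2)$.

All further limits are taken after $L\to\infty$, within the free-fermion problem. We let the ring be much longer than the distance traveled, so that the contact has a transmission probability $\mathcal T(E)$.

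A zero-temperature bias $\Delta\mu$, with no fermions initially on the right, is represented by the usual train of wave packets [17]. The $a$th packet arrives from the left with energy amplitude $\Delta\mu^{-1/2}e^{2\pi iaE/\Delta\mu}$ on $0<E<\Delta\mu$. The train lasts for a time $2\pi M/\Delta\mu$. After scattering, $\mathsf R_{ab}=\mathcal T_{a-b}$, where $\mathcal T_l$ are the Fourier coefficients of $\mathcal T$ on this interval. Hence

$$
{\rm tr}\,\mathsf R=M\mathcal T_0,\qquad {\rm tr}\,\mathsf R^2=\sum_{|l|<M}(M-|l|)|\mathcal T_l|^2. \tag{24}
$$

For $M\to\infty$, Parseval's identity gives the mean and variance per unit time in the familiar form [18]

$$
I_f=\int_0^{\Delta\mu}\frac{dE}{2\pi}\,\mathcal T,\qquad \mathcal S_f=\int_0^{\Delta\mu}\frac{dE}{2\pi}\,\mathcal T(1-\mathcal T). \tag{25}
$$

The supercharge junction conserves the number of atoms in each reservoir exactly. Its supersymmetry-like current is therefore $I_{\rm SUSY}=I_f-I_b=2I_f$, with noise $\mathcal S_{\rm SUSY}=4\mathcal S_f$.

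## IV. Fano factor

We take $\delta V$ and $\mathcal G$ to be narrow compared with the Goldstino wavelength. In unscaled units they then enter only through

$$
u=\int dx\,\delta V,\qquad u_Q=n\iint dx\,dx'\,\mathcal G. \tag{26}
$$

We write $v=\sqrt{2E/m^*}$ for the Goldstino velocity.

Consider the supercharge junction, with $u_Q\neq0$ and the same $u$ on both rings. By Eq. (9), the combinations $\varphi_{\rm L}\pm\varphi_{\rm R}$ see delta potentials of strengths $u_+=u$ and $u_-=u+2u_Q$. Waves that are odd about the contact are not scattered. Even waves acquire the phases $S_\pm=(v-iu_\pm)/(v+iu_\pm)$. There is thus one transmitting channel, with

$$
\mathcal T=\frac{|S_+-S_-|^2}{4}=\frac{4u_Q^2v^2}{(v^2+u^2)\,[v^2+(u+2u_Q)^2]}. \tag{27}
$$

The Fano factor of Ref. [6] becomes

$$
F=\frac{\mathcal S_{\rm SUSY}}{I_{\rm SUSY}}=2\,\frac{\int_0^{\Delta\mu}dE\,\mathcal T(1-\mathcal T)}{\int_0^{\Delta\mu}dE\,\mathcal T}. \tag{28}
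$$

For the supersymmetric junction, $u=0$, we have $\mathcal T=(1+E/E_*)^{-1}$ with $E_*=2m^*u_Q^2$. Integration gives

$$
\boxed{\,F=2\left[1-\frac{x}{(1+x)\ln(1+x)}\right],\qquad x=\frac{\Delta\mu}{E_*}=\frac{P\,\Delta\mu}{cn^2u_Q^2}.\,} \tag{29}
$$

This single curve holds at every interaction strength. At fixed bias and $u_Q\to0$ it recovers the leading-order value, though only logarithmically: $F\simeq2-2/\ln x$. At low bias $F\simeq x$, however weak the junction is.

For general $u$, Eq. (27) gives $\mathcal T\propto E$ at low energy unless $u_+$ or $u_-$ vanishes. Hence

$$
\lim_{\Delta\mu\to0}F=\begin{cases}0,&u=0\ \text{ or }\ u=-2u_Q,\\[2pt] 2,&\text{otherwise.}\end{cases} \tag{30}
$$

The two exceptional cases are those in which the constant orbital $(1,1)$ or $(1,-1)$ is a zero mode of $h$. Equivalently, the limiting dynamics conserves $\hat Q_{\rm L}+\hat Q_{\rm R}$ or $\hat Q_{\rm L}-\hat Q_{\rm R}$. The low-bias Fano factor therefore vanishes if and only if the junction conserves a supercharge.

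Keeping only the $\hat q^\dagger_{\rm L}\hat q_{\rm R}$ term of Eq. (4) and its conjugate amounts to $u=-u_Q$. That junction breaks the symmetry and gives $F\to2$.

For the barrier junction, the theorem gives

$$
\mathcal T=\frac{v^2}{v^2+u^2}, \tag{31}
$$

independently of $V$. When both species see the same barrier, $u=0$ and $\mathsf R$ is the identity matrix. All $M$ fermions cross, so

$$
I_f=\frac{\Delta\mu}{2\pi},\qquad F_f\equiv\frac{\mathcal S_f}{I_f}=0, \tag{32}
$$

and all higher cumulants vanish as well. Leading-order tunneling theory gives $F_f=1$ for both the quasiparticle and the supercharge channel. With a mismatch $u\neq0$,

$$
F_f=\frac{\ln(1+x')-x'/(1+x')}{x'-\ln(1+x')},\qquad x'=\frac{2\Delta\mu}{m^*u^2}, \tag{33}
$$

which returns to $1$ at low bias. A scan of $u$ therefore shows a dip of the noise-to-current ratio to zero at the supersymmetric point, with a width of order $\sqrt{\Delta\mu/m^*}$. Only the fermions need to be counted.

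## V. Conclusion

We have obtained the counting statistics of Goldstinos at arbitrary repulsion and to all orders in tunneling. The value $F=2$ is the weak-tunneling end of the exact curve (29), and it also occurs when the junction breaks supersymmetry. The distinctive signal is a Fano factor that vanishes at low bias. It combines the perfect transmission of a Nambu-Goldstone mode with the Pauli principle.

The proof applies to one dimension, equal masses and couplings, dilute fermions and a Bose gas at zero temperature. It does not revise the three-dimensional ytterbium estimates of Ref. [6], where the couplings differ. It also gives no rate of convergence, and so does not say how long the wavelength must be for a given barrier. For the barrier junction we control the fermion current, but not the cumulants of the total atom current. Finite fermion fractions and higher dimensions remain open.

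## Appendix A: Exact identities for the ground state

Let $J$ be the periodic function with $\partial_iJ=c\sum_{j\ne i}s(x_i-x_j)$. Since $s'=\delta-1/L$, the delta functions cancel in the equation for $\tilde\Omega=e^{-J}\Omega$. What remains is the Laplacian with bounded lower-order coefficients.

By elliptic regularity and the maximum principle, $\tilde\Omega$ is strictly positive and has second derivatives in every $L^p$ with $p<\infty$. Thus $\zeta_i=-c^{-1}\partial_i\ln\tilde\Omega$ is continuous, and $A$ is a symmetric matrix with entries in $L^p$.

Away from the planes $x_i=x_j$, Eq. (12) gives $A_{ij}=-\partial_jg_i/c$, and the Schrödinger equation reads

$$
c\,{\rm tr}A=|g|^2-\sum_jV(x_j)+E_0. \tag{A1}
$$

The function $|g|^2$ is permutation symmetric, so it has no jump across these planes. Its distributional derivative is therefore $\partial_i|g|^2=-2c\sum_jA_{ij}g_j$. Because $\zeta$ is a gradient,

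$$
\sum_j\partial_jA_{ij}=\partial_i\,{\rm tr}A=-2\sum_jA_{ij}g_j-\frac{V'(x_i)}c. \tag{A2}
$$

Integration against $\Omega^2W$ proves Eq. (13).

As a function of $x_i$, $g_i$ jumps by $c$ at each $x_l$. Integration by parts in $x_i$ alone gives a second identity,

$$
c\langle WA_{ii}\rangle=\Big\langle W\Big[2g_i^2+c\sum_{l\ne i}\delta(x_i-x_l)\Big]\Big\rangle+\langle g_i\,\partial_iW\rangle. \tag{A3}
$$

## Appendix B: Bounds uniform in the system size

Let $E^{\rm N}(j,\ell;c)$ and $E^{\rm D}(j,\ell;c)$ be the Lieb-Liniger ground-state energies of $j$ atoms in an interval of length $\ell$, with Neumann and Dirichlet ends. Robinson's inequality [19] states that, for $0<b\le\ell/2$,

$$
E^{\rm D}(j,\ell+2b;c)\le E^{\rm N}(j,\ell;c)+2j/b^2.
$$

Placing Dirichlet boxes side by side shows that $E^{\rm D}(j,\ell;c)\ge\ell\,\varepsilon(j/\ell,c)$. Thus

$$
E^{\rm N}(j,\ell;c)\ge(\ell+2b)\,\varepsilon\Big(\frac j{\ell+2b},c\Big)-\frac{2j}{b^2}. \tag{B1}
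$$

In particular, $E^{\rm N}(j,1;c)\ge j^2/C-C$.

Let $\rho(x)$ be the ground-state density and $N_\Lambda$ the number of atoms in an interval $\Lambda$. Define

$$
\tau(x)=\Big\langle\sum_j\delta(x-x_j)\Big[g_j^2+2c\sum_{l\ne j}\delta(x_j-x_l)\Big]\Big\rangle.
$$

Let $H'$ be the Hamiltonian (2) for atoms $2,\dots,N$. Adding an atom in a constant orbital to its ground state shows that $H'\ge E_0-\mu_0$, with $\mu_0=2cn+\int V$ for $L\ge1$. Hence

$$
H_0-E_0\ge-\mu_0-\partial_1^2+2c\sum_{l>1}\delta(x_1-x_l).
$$

Evaluate this inequality in the state $\chi(x_1)\Omega$ and use Eq. (3). The $\chi'^2$ terms cancel, and the cross term, multiplied by $N$, is $\int\chi\chi'\rho'=-\frac12\int\chi^2\rho''$. Since the real function $\chi$ is arbitrary,

$$
0\le\tau\le\mu_0\rho+\tfrac12\rho''. \tag{B2}
$$

Let $X$ be the supremum of $\langle N_\Lambda^2\rangle$ over unit intervals. Integrating Eq. (B2) against a smooth cutoff gives $\int_\Lambda\tau\le C\sqrt X$. The variational principle inside $\Lambda$, with the outside atoms fixed, gives $\int_\Lambda\tau\ge\langle N_\Lambda^2\rangle/C-C$. So $X\le C\sqrt X+C$, and $X$ is bounded. For $|\Lambda|\ge1$ we conclude that

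$$
\langle N_\Lambda^2\rangle\le C|\Lambda|^2,\qquad\int_\Lambda\tau\le C|\Lambda|,\qquad\langle g_1^2\rangle\le C. \tag{B3}
$$

Now put $\alpha^2=\sum_j\langle A_{1j}^2\rangle$ and take $W=\zeta_1$ in Eq. (13). The vector with components $n\delta_{1j}-1/L$ has length at most $n$, so

$$
\alpha^2\le n\alpha+c^{-1}\big|\langle V(x_1)(\partial_1\zeta_1+2g_1\zeta_1)\rangle\big|. \tag{B4}
$$

We have $|\partial_1\zeta_1|\le|A_{11}|+n$ and $|\zeta_1|\le N/2+|g_1|/c$. Equation (B3) and the Schwarz inequality give $N\langle V(x_1)|g_1|\rangle\le C$. Therefore $\alpha^2\le C\alpha+C$, which proves Eq. (14).

Finally, let $\Sigma=\sum_i\zeta_i=-c^{-1}\sum_ig_i$. It satisfies $\partial_j\Sigma=\sum_iA_{ij}$. Summing Eq. (13) over $i$ gives, for any $G$,

$$
\sum_i\langle V'(x_i)G\rangle=c\langle\nabla\Sigma\cdot\nabla G\rangle.
$$

The integral of $\Omega^2\Sigma$ over all coordinates except $x_i$ is $-\rho'(x_i)/(2cN)$. Choosing $G=\Sigma$ thus gives $\mathcal E(\Sigma)=(2c^2)^{-1}\int V\rho''$.

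For a smooth, compactly supported $\tilde V\ge V$, Eq. (B2) implies

$$
\int V\rho''\le\int\tilde V(\rho''+2\mu_0\rho)=\int(\tilde V''+2\mu_0\tilde V)\rho\le C.
$$

The total force on the barrier therefore obeys

$$
\Big|\sum_i\langle V'(x_i)G\rangle\Big|\le C\,\mathcal E(G)^{1/2}. \tag{B5}
$$

## Appendix C: Exchange of nearby atoms

For slow $W$, let $W^{(j)}$ be $W$ with $x_1$ and $x_j$ interchanged, and $W^{(1)}=W$. Let $\omega_\Lambda$ be the largest value of $|W^{(i)}-W^{(j)}|$ among atoms $i,j$ in $\Lambda$, or zero if $\Lambda$ is empty. We show that, for fixed $\ell\ge1$,

$$
\sup_{|\Lambda|=\ell}\langle\omega_\Lambda^2\rangle\to0. \tag{C1}
$$

The supremum includes intervals that contain the barrier. Constants in this Appendix may depend on $\ell$.

We first bound the variation of $\Omega$ across $\Lambda$. Take a cutoff $\chi$ that equals $1$ on $\Lambda$ and vanishes at unit distance from it. Set

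$$
\Theta=\chi(x_1)\Phi(x_2,\dots,x_N),\qquad\Phi^2=N\int dx_1\,\chi^2\Omega^2.
$$

The Schwarz inequality for $\nabla\Phi$, followed by $H'\le H_0$ and Eq. (3), gives

$$
(\Phi,(H'-E_0)\Phi)\le N(\chi\Omega,(H'-E_0)\chi\Omega)\le\int\chi'^2\rho\le C.
$$

The remaining terms in the energy of $\Theta$ are

$$
\|\Phi\|^2\int(\chi'^2+V\chi^2)+2c\int\Phi^2\sum_{j>1}\chi(x_j)^2.
$$

They are bounded by Eq. (B3). Applying Eq. (3) to $\Theta/\Omega$ and keeping only the $x_1$ derivative on $\Lambda$, we obtain

$$
\int dx_2\cdots dx_N\,\Phi^2\int_\Lambda dx_1\,g_1^2\le C. \tag{C2}
$$

Let $d_j$ be the difference between the maximum and minimum of $\ln\Omega$ as $x_j$ ranges over $\Lambda$, with the other atoms fixed. Since $d_j^2\le\ell\int_\Lambda dx_j\,g_j^2$, Eq. (C2) gives $\langle\sum_{x_j\in\Lambda}d_j^2\rangle\le C$.

Fix $\beta>1$. Discard the configurations in which $N_\Lambda>\beta$, or some atom in $\Lambda$ has $d_j>\beta$, or one of $x_2,\dots,x_M$ lies in $\Lambda$. Their probability is at most $C(\beta^{-2}+N^{-1})$.

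For $i,j\notin\{2,\dots,M\}$, the symmetry of $W$ makes $Y_{ij}=W^{(i)}-W^{(j)}$ antisymmetric in $x_i$ and $x_j$. It therefore vanishes at $x_j=x_i$. If $x_i\in\Lambda$ and $d_j\le\beta$, integration from that point gives

$$
\int_\Lambda dx_j\,\Omega^2|Y_{ij}|^2\le\ell^2e^{2\beta}\int_\Lambda dx_j\,\Omega^2|\partial_jY_{ij}|^2.
$$

Sum over $i$ and $j$, keeping the restriction $N_\Lambda\le\beta$. Both $\sum_{i,j}\langle|\partial_jW^{(i)}|^2\rangle$ and $\sum_j\langle|\partial_jW^{(j)}|^2\rangle$ are at most $N\mathcal E(W)$. Hence

$$
\langle\omega_\Lambda^2\rangle\le2(1+\beta)\ell^2e^{2\beta}N\mathcal E(W)+C(\beta^{-2}+N^{-1}). \tag{C3}
$$

Letting $L\to\infty$ and then $\beta\to\infty$ proves Eq. (C1). Since $\omega_\Lambda$ is bounded, Eq. (B3) also gives $\langle N_\Lambda\omega_\Lambda^2\rangle\to0$, uniformly in the position of $\Lambda$.

## Appendix D: Vanishing of the barrier term

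Choose $0\le\chi\le1$ with $\chi=1$ on the support of $V$ and $|\chi'|\le1/\ell$. Let its support lie in an interval $\Lambda$ independent of $L$. Define

$$
G=\sum_jp_jW^{(j)},\qquad p_j=\frac{\chi(x_j)^2}{Z},\qquad Z=\max\Big\{1,\sum_l\chi(x_l)^2\Big\}.
$$

The weights satisfy $\sum_jp_j\le1$ and $\sum_j|\partial_lp_j|\le4\chi(x_l)/(\ell Z)$. Hence

$$
\mathcal E(G)^{1/2}\le[N\mathcal E(W)]^{1/2}+C/\ell, \tag{D1}
$$

with $C$ independent of $\ell$. By permutation symmetry,

$$
N\langle V'(x_1)W\rangle=\sum_i\langle V'(x_i)G\rangle-\sum_i\langle V(x_i)\,\partial_i(W^{(i)}-G)\rangle-2\sum_i\langle V(x_i)g_i(W^{(i)}-G)\rangle. \tag{D2}
$$

The first term is at most $C/\ell+o(1)$ in modulus, by Eqs. (B5) and (D1). The second obeys the same bound, by the Schwarz inequality and Eqs. (B3) and (D1).

In the third term, $V(x_i)\ne0$ implies $\sum_jp_j=1$, so $|W^{(i)}-G|\le\omega_\Lambda$. This term is therefore bounded by $C\langle N_\Lambda\omega_\Lambda^2\rangle^{1/2}$, which tends to zero. Taking $L\to\infty$ and then $\ell\to\infty$ proves Eq. (16).

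## Appendix E: Calculation of the Goldstino mass

Divide the ring into equal cells $\Lambda$ whose length tends to $\ell\ge4$. We write $o_\ell$ for a quantity that vanishes when $L\to\infty$ and then $\ell\to\infty$. For each cell, set

$$
K_\Lambda=\sum_{x_j\in\Lambda}g_j^2,\qquad U_\Lambda=c\sum_{x_j\in\Lambda}\sum_{l\ne j}\delta(x_j-x_l).
$$

Consider weights $1\le G_\Lambda\le2$ such that

$$
\sup_\Lambda\Big\langle\sum_{x_j\in\Lambda}|\partial_jG_\Lambda|^2\Big\rangle\to0. \tag{E1}
$$

The derivatives are taken with the set of atoms in the cell held fixed. Define $\bar K=L^{-1}\sum_\Lambda\langle G_\Lambda K_\Lambda\rangle$, and likewise $\bar U$ and $\bar N$. Put $\bar G=L^{-1}\sum_\Lambda|\Lambda|\langle G_\Lambda\rangle$. We claim that

$$
\bar N=n\bar G+o_\ell,\qquad2\bar K+\bar U=P\bar G+o_\ell. \tag{E2}
$$

The proof is a convexity argument of Griffiths type. Let $p(\mu',c')=\sup_\nu[\mu'\nu-\varepsilon(\nu,c')]$. Equation (B1) with $b=\sqrt\ell$ gives

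$$
E^{\rm N}(j,\ell;c')\ge\mu'j-(\ell+2\sqrt\ell)\,p(\mu'+2/\ell,c').
$$

In each cell, use $\sqrt{G_\Lambda}\,\Omega$ as a trial function at coupling $c'=\lambda c$, with the outside atoms fixed. The terms containing derivatives of $G_\Lambda$ vanish by Eqs. (E1) and (B3). For every $\lambda>0$ and every $\mu'$ we obtain

$$
\Xi_G(\lambda,\mu')\equiv\bar K+\lambda\bar U-\mu'\bar N+\bar G\,p(\mu',\lambda c)\ge o_\ell. \tag{E3}
$$

Let $\mu=\partial_n\varepsilon(n,c)$. The barrier raises $E_0$ by at most $n\int V$. For $G_\Lambda=1$ we therefore have $\bar K+\bar U\le\varepsilon+o(1)$, so that $\Xi_1(1,\mu)\le o(1)$.

The weights $3-G_\Lambda$ are admissible as well, and $\Xi_G+\Xi_{3-G}=3\Xi_1$. Together with Eq. (E3), this gives $\Xi_G(1,\mu)=o_\ell$.

At any limit point of the bounded quantities $(\bar K,\bar U,\bar N,\bar G)$, the function $\Xi_G$ thus attains its minimum, zero, at $(1,\mu)$. Strict convexity of $\varepsilon$ makes $p$ differentiable there, with $\partial_\mu p=n$ and $\partial_cp=-\partial_c\varepsilon$. The vanishing of $\Xi_G$ and of its two derivatives gives

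$$
\bar N=n\bar G,\qquad\bar U=\bar G\,c\,\partial_c\varepsilon,\qquad\bar K+\bar U=\bar G\varepsilon.
$$

With Eq. (7), this proves Eq. (E2).

**Uniform density.** Choose $G_\Lambda=2$ if $N_\Lambda>n|\Lambda|$, and $G_\Lambda=1$ otherwise. The deviations $N_\Lambda-n|\Lambda|$ sum to zero, so Eq. (E2) gives

$$
\frac1L\sum_\Lambda\big\langle\,\big|N_\Lambda-n|\Lambda|\big|\,\big\rangle=o_\ell. \tag{E4}
$$

The empirical distribution of the $x_j/L$ therefore converges in probability to the uniform one. By permutation symmetry, any fixed number of these variables become independent and uniform.

The function $s$ is bounded and has zero mean and total variation $2$. Equation (E4) thus implies that $N^{-1}\sum_{j\ne1}s(x_1-x_j)\to0$ in mean square. Since $\langle g_1^2\rangle\le C$, Eq. (15) follows.

**Mass.** By linearity we may assume that the slow function satisfies $1\le W\le2$. Let $G_\Lambda$ be the mean of $W^{(j)}$ over the atoms in $\Lambda$, and $1$ for an empty cell. The average in Eq. (E1) is then at most $N\mathcal E(W)$, so these weights are admissible. Appendix C and Eq. (14) give

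$$
\langle W\rangle=\frac{\bar N}n+o(1),\qquad\langle WA_{11}\rangle=\frac1N\sum_\Lambda\Big\langle G_\Lambda\sum_{x_j\in\Lambda}A_{jj}\Big\rangle+o(1). \tag{E5}
$$

In the last sum, insert a cutoff $\theta_\Lambda(x_j)$ that vanishes at the ends of the cell and equals $1$ beyond unit distance from them. By Eqs. (14) and (B3), the error is $O(\ell^{-1/2})$.

Now apply Eq. (A3) to $\theta_\Lambda(x_j)G_\Lambda$. By Eq. (B3), the edge regions contribute $O(1)$ per cell. The derivative of $G_\Lambda$ contributes $o(1)$ per cell. Therefore

$$
c\langle WA_{11}\rangle=\frac{2\bar K+\bar U}{n}+o_\ell=\frac Pn\langle W\rangle+o_\ell. \tag{E6}
$$

Neither $\langle WA_{11}\rangle$ nor $\langle W\rangle$ depends on $\ell$, so Eq. (17) follows.

## Appendix F: Summation of the junction terms

For a function $\varphi(y_1,\dots,y_M)$, write $\mathcal J\varphi=\varphi(x_1/L,\dots,x_M/L)\,\Omega$. Let $\mathcal A$ be the space of such functions with absolutely summable Fourier coefficients, normed by that sum. Then $\|\mathcal J\varphi\|\le\|\varphi\|_{\mathcal A}$.

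The state (8) equals $\mathcal J$ applied to a normalized Slater determinant, times a factor that tends to $1$ for one ring and to $2^{M/2}$ for two. By Appendix E, its norm tends to one.

Let $h^{(M)}$ be the sum of $h$ over the $M$ coordinates, and $h_0^{(M)}$ its kinetic part. Superposing the plane waves of Sec. III gives, for every $\varphi\in\mathcal A$,

$$
\big\|e^{-iL^2t(H_0-E_0)}\mathcal J\varphi-\mathcal Je^{-ith_0^{(M)}}\varphi\big\|\to0. \tag{F1}
$$

For two rings, the plane-wave result is applied to each ring separately, for each assignment of atoms to the rings.

On states with $M$ fermions, at most $MN$ terms of Eq. (5) are nonzero for a given assignment, because $\Pi_{ij}=1$ for two bosons. Hence $B_L=L^2(H-H_0)$ is bounded uniformly in $L$. Its $w$ part acts on $\mathcal J\varphi$ by multiplication with $\sum_aw(y_a)$. Up to $O(1/N)$, its $\kappa$ part gives

$$
\Omega\sum_{a\le M}\frac1N\sum_{j>M}\kappa(y_a,y_j)\big[\varphi(\dots y_a\dots)-\varphi(\dots y_j\dots)\big]. \tag{F2}
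$$

Here $j$ runs over the opposite ring, and the arguments of $\kappa$ are ordered as L, R. By Eq. (E4), the sum over $j$ converges in mean square to an integral. With $B=h^{(M)}-h_0^{(M)}$, we obtain for antisymmetric $\varphi\in\mathcal A$

$$
\|B_L\mathcal J\varphi-\mathcal JB\varphi\|\to0. \tag{F3}
$$

The free evolution is an isometry of $\mathcal A$, and $B$ is bounded on $\mathcal A$ because $w$ and $\kappa$ are smooth. Expand both evolutions in Eq. (11) in Dyson series, in $B_L$ and $B$ respectively. By Eqs. (F1) and (F3), their difference vanishes at each order as $L\to\infty$. The terms of order $l$ are bounded by $(C|t|)^l\|\varphi\|_{\mathcal A}/l!$, uniformly in $L$. Dominated convergence then proves Eq. (11).
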